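\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\piA}{\pi_0^{\mathbb{A}^1}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\Spec}{Spec}

\title[A short proof of Morel's conjecture for $H$-groups]
{A short proof of Morel's conjecture for $H$-groups and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\mathbb{A}^1$-connected components, $H$-groups, Hensel's lemma.}
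\subjclass[2020]{Primary 14F42; Secondary 13J15}

\begin{document}

\begin{abstract}
Choudhury showed that the sheaf of $\A^1$-connected components of an
$H$-group, or of a homogeneous space under one, is $\A^1$-invariant. We give a
short proof, valid over every field, in which Gabber's presentation lemma is
replaced by Hensel's lemma for a single monic polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$, which may be finite or imperfect. We write $Sm/k$ for the
category of smooth separated $k$-schemes of finite type, call a simplicial
presheaf on it a space, and write $\mathbf{H}(k)$ for the $\A^1$-homotopy
category of spaces \cite{mv}. A space $\cX$ determines a presheaf of sets
$$\piA(\cX) : U \mapsto Hom_{\mathbf{H}(k)}(U,\cX),$$
with Nisnevich sheafification $a_{Nis}(\piA(\cX))$. A presheaf is
$\A^1$-invariant if it turns every projection $\A^1_U \to U$ into a bijection.
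This holds for $\piA(\cX)$ by construction, and Morel proposed the following
\cite[Conjecture 1.12]{mor}.

\begin{conjecture}
The sheaf $a_{Nis}(\piA(\cX))$ is $\A^1$-invariant.
\end{conjecture}

The conjecture fails for general spaces \cite{ay}. Choudhury proved it for
$H$-groups and their homogeneous spaces (\cite[Theorem 3.15]{ch}; see also
\cite[Theorem 4.18]{ch2}). His proof has two parts: sections of the sheaf on the
affine line over a field are constant, and sections on a smooth variety are
determined at the generic point. The second part is the hard one. It is deduced
from an effacement theorem, which rests on Gabber's presentation lemma.

In this note we reprove Choudhury's theorem (theorem \ref{main}). We keep his
outline, but prove the second part directly (proposition \ref{injective}). Given
\'etale coordinates and a hypersurface $f=0$, we translate the coordinates by
$(t,t^N,t^{N^2},\dots)$, where $t$ is a new variable. This turns $f$ into a
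monic polynomial in $t$. We factor it by Hensel's lemma, patch along one factor,
and compare the values at $t=0$ and $t=1$. No presentation lemma is quoted or
proved. From $\A^1$-homotopy theory we need only the formal properties of
$\mathbf{H}(k)$ and the Brown--Gersten property. Section \ref{comments} compares
the argument with earlier ones and records the ideas that it borrows.

\section{Generalities on Nisnevich patching}

Throughout this section $\cY$ is an arbitrary space. We put
$$P = \piA(\cY), \qquad \tP = a_{Nis}(P),$$
recall some standard facts, and derive two lemmas from them.

A noetherian $k$-algebra $A$ is essentially smooth if it is a filtered colimit
of smooth $k$-algebras $A_\alpha$ along \'etale maps. As usual we set
$P(A)=\varinjlim P(\Spec A_\alpha)$, and likewise for other presheaves. Since
smooth algebras are finitely presented, this is functorial for all $k$-algebra
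homomorphisms and compatible with filtered colimits.

\begin{itemize}
\item[(P1)] The map $P(A)\to P(A[t])$ is bijective. In particular $c(0)=c(1)$
for every $c\in P(A[t])$.

\item[(P2)] Let $U\subset X$ be open and $V\to X$ \'etale in $Sm/k$, with
$V \to X$ an isomorphism over $X-U$. Then sections of $P$ on $U$ and on $V$ that
agree on $U\times_X V$ are the restrictions of some section on $X$.

\item[(P3)] For $x\in X\in Sm/k$ we have $P(O^h_{X,x})=\tP(O^h_{X,x})$, and a
section of $\tP$ on $X$ is determined by its germs in these sets. Also
$P(L)=\tP(L)$ if $L$ is a separable algebraic extension of the function field of
a connected $X\in Sm/k$.
\end{itemize}

Property (P1) comes from the definition of $\mathbf{H}(k)$. For (P2), let $E$ be
an $\A^1$-fibrant model of $\cY$, so that $P(X)=\pi_0(E(X))$. The Brown--Gersten
property \cite[Remark 3.1.15]{mv} says that $E(X)$ is the homotopy pullback of
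$E(U)\to E(U\times_XV)\leftarrow E(V)$. Representatives of the two sections,
together with a path between their images, form a point of this homotopy
pullback. Property (P3) is the description of Nisnevich stalks; its last
assertion follows by taking generic points and a filtered colimit.

We also use three textbook properties of a henselian local ring $R$ with residue
field $\kappa$ (\cite[\S 18.5]{ega}, \cite[Tag 04GE]{st}).

\begin{itemize}
\item[(H1)] If $F\in R[t]$ is monic, a factorisation of its reduction into two
coprime monic polynomials lifts to a factorisation of $F$ into monic
polynomials.

\item[(H2)] If $B\to B'$ is \'etale and $R$ is a $B$-algebra, every
$B$-homomorphism $B'\to\kappa$ lifts uniquely to a $B$-homomorphism $B'\to R$.

\item[(H3)] A finite local $R$-algebra is henselian.
\end{itemize}

The first lemma is (P2) after passage to the limit.

\begin{lemma}\label{patch}
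Let $A$ be essentially smooth and let $p\in A$ be such that $A/p$ is a henselian
local ring. Let $A^h$ be the henselisation of $A$ at the maximal ideal
containing $p$. If $u\in P(A[1/p])$ and $v\in P(A^h)$ agree in $P(A^h[1/p])$,
then some element of $P(A)$ restricts to both $u$ and $v$.
\end{lemma}

\begin{proof}
The ring $A^h$ is a filtered colimit of \'etale $A$-algebras. For one of them,
say $B$, the section $v$ is defined over $B$ and agrees with $u$ over $B[1/p]$.
By (H2), the map from $B$ to the residue field of $A^h$ lifts to a retraction
$B/p\to A/p$. Since $B/p$ is \'etale over $A/p$, this retraction is the
projection onto a direct factor. An element of $B$ lifting the idempotent of that
factor is a unit in $A^h$, and after inverting it we have $B/p=A/p$.

Write $A=\varinjlim A_\alpha$ as above. The element $p$, the \'etale algebra $B$
with $B/p=A/p$, the two sections and their equality over $B[1/p]$ all descend to
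some $A_\alpha$ \cite[8.8.2, 8.10.5, 17.7.8]{ega}. There (P2) applies.
\end{proof}

The second lemma is a condensed form of Choudhury's argument for curves
\cite[Theorem 2.2]{ch}.

\begin{lemma}\label{line}
Let $K$ be the function field of a connected $X\in Sm/k$ and let
$s\in\tP(K[t])$. Then the image of $s$ in $\tP(K(t))=P(K(t))$ comes from $P(K)$.
\end{lemma}

\begin{proof}
This image comes from some $u\in P(K[t,1/q])$ with $q\neq0$. Choose $q$ of least
degree; it is then squarefree. Suppose that $q=pr$ with $p$ irreducible, and put
$A=K[t,1/r]$. Then $A/p$ is a field, and $L=A^h[1/p]$ is a separable algebraic
field extension of $K(t)$. The germ $v\in P(A^h)$ of $s$ agrees with $u$ in
$P(L)=\tP(L)$, because both give the restriction of $s$. By lemma \ref{patch},
$u$ extends to $K[t,1/r]$, contrary to the choice of $q$. So $q$ is constant,
and $u\in P(K[t])=P(K)$.
\end{proof}

\section{$H$-groups and their homogeneous spaces}

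We now bring in the group action and prove the theorem. The definitions are
those of \cite[\S 3]{ch}.

\begin{definition}
An $H$-group is a pointed space $\cX$ with a pointed multiplication
$\cX\times\cX\to\cX$ and an inversion $\cX\to\cX$ that satisfy the group axioms
in $\mathbf{H}(k)$. An $\cX$-space is a space $\cY$ with a morphism
$\cX\times\cY\to\cY$ that satisfies the associative law in $\mathbf{H}(k)$.
\end{definition}

Finite products of spaces are products in $\mathbf{H}(k)$. Hence $G=\piA(\cX)$
is a presheaf of groups, and with $P=\piA(\cY)$ we obtain an associative pairing
of presheaves $G\times P\to P$.

\begin{definition}
The $\cX$-space $\cY$ is homogeneous if, for every essentially smooth henselian
local ring $R$ and all $y,y'\in P(R)$, there is $g\in G(R)$ with $gy=y'$.
\end{definition}

For such $R$ the pairing is a group action: writing $y=gy$, we get
$1y=(1g)y=y$.

\begin{proposition}\label{injective}
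Let $\cY$ be a homogeneous $\cX$-space. For every connected $X\in Sm/k$, the map
$\tP(X)\to\tP(k(X))$ is injective.
\end{proposition}

\begin{proof}
Let $a,b\in\tP(X)$ agree at the generic point. Fix $x\in X$ and put
$R=O^h_{X,x}$, with maximal ideal $\m$ and residue field $\kappa$. By (P3) it
suffices to show that the germs $a_R,b_R\in P(R)$ are equal.

Replacing $X$ by a connected Nisnevich neighbourhood of $x$, we may assume that
$X=\Spec A$, that there is an \'etale map $e=(e_1,\dots,e_d):X\to\A^d_k$, and
that $a,b$ lift to elements of $P(A)$, again written $a,b$. By (P3) these lifts
agree at the generic point, and hence on the complement of a closed subset $Z$
of dimension less than $d$. Choose a nonzero $f\in k[x_1,\dots,x_d]$ vanishing
on $e(Z)$. Then
\begin{equation}\label{agree}
a=b \quad\text{in } P(A[1/f(e)]).
\end{equation}
If $f(e)$ is a unit of $R$ we are done, so assume $f(e)\in\m$.

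\smallskip\noindent\emph{Step 1: a monic polynomial.}
Take $N>\deg f$ and put
$$F(t)=f\bigl(e_1+t,\ e_2+t^N,\ \dots,\ e_d+t^{N^{d-1}}\bigr)\in R[t].$$
A monomial $\prod x_i^{m_i}$ of $f$ becomes a monic polynomial of degree
$\sum m_iN^{i-1}$. These degrees are distinct, since all $m_i<N$. So after
multiplying $f$ by an element of $k^\times$, we may assume that $F$ is monic.
Let $n\geq1$ be the multiplicity of $0$ as a root of $F$ modulo $\m$. By (H1),
$$F=pr,\qquad p \text{ monic},\qquad p\equiv t^n \bmod \m,\qquad
r(0)\in R^\times.$$
In particular $p(1)\in R^\times$. The ring $R[t]/p$ is finite over $R$ and
reduces to $\kappa[t]/t^n$. So it is local, and henselian by (H3).

\smallskip\noindent\emph{Step 2: translation.}
Let $S$ be the henselisation of $R[t]$ at $(\m,t)$, that is, the henselian local
ring of $\A^1_X$ at $(x,0)$. Its residue field is $\kappa$, the element $r$ is a
unit in it, and evaluation at $t=0$ extends to a local homomorphism $S\to R$.
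Since $e$ is \'etale, (H2) lifts the map $A\to\kappa$ to a $k$-homomorphism
$$\phi:A\to S,\qquad \phi(e_i)=e_i+t^{N^{i-1}}.$$
By the uniqueness in (H2), setting $t=0$ in $\phi$ gives the canonical map
$A\to R$. So the images $a',b'\in P(S)$ of $a,b$ under $\phi$ satisfy
$a'(0)=a_R$ and $b'(0)=b_R$. Moreover $\phi(f(e))=pr$ is a unit of $S[1/p]$, so
$a'=b'$ in $P(S[1/p])$ by \eqref{agree}.

\smallskip\noindent\emph{Step 3: patching.}
We write $b_R$ also for its image over an $R$-algebra. By homogeneity there is
$g\in G(S)$ with $gb'=b_R$ in $P(S)$. Then $ga'\in P(S)$ and
$b_R\in P(R[t,1/p])$ agree over $S[1/p]$. Lemma \ref{patch}, applied to $R[t]$
and $p$, gives $c\in P(R[t])$ restricting to both. Evaluation at $0$ factors
through $S$, and evaluation at $1$ factors through $R[t,1/p]$. Hence, by (P1),
$$g(0)\,a_R=c(0)=c(1)=b_R=g(0)\,b_R,$$
where the last equality is $gb'=b_R$ at $t=0$. Cancelling $g(0)$ gives
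$a_R=b_R$.
\end{proof}

\begin{theorem}[Choudhury]\label{main}
Over any field $k$, the sheaves $a_{Nis}(\piA(\cX))$ and $a_{Nis}(\piA(\cY))$
are $\A^1$-invariant for every $H$-group $\cX$ and every homogeneous $\cX$-space
$\cY$.
\end{theorem}

\begin{proof}
Since $\cX$ is homogeneous under itself, it suffices to treat
$\tP=a_{Nis}(\piA(\cY))$. Let $X\in Sm/k$, which we may take to be connected,
with function field $K$. Let $pr:\A^1_X\to X$ be the projection and $i$ the zero
section. As $i^*pr^*=id$, we only have to show that $s=pr^*i^*s$ for all
$s\in\tP(\A^1_X)$.

By lemma \ref{line}, the image of $s$ in $P(K(t))$ comes from an element of
$P(K)$. Extend this element to $c\in\tP(U)$ for some dense open $U\subset X$.
Proposition \ref{injective} for $\A^1_U$ gives $s=pr^*c$ on $\A^1_U$. So $s$ and
$pr^*i^*s$ agree on $\A^1_U$, and proposition \ref{injective} for $\A^1_X$ shows
that they are equal.
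\end{proof}

\section{An application and comments on earlier work}\label{comments}

The application given in \cite[\S 4]{ch} follows as it does there.

\begin{corollary}
If $B\subset H$ are Nisnevich sheaves of groups on $Sm/k$, with quotient sheaf
$H/B$, then $a_{Nis}(\piA(H))$ and $a_{Nis}(\piA(H/B))$ are $\A^1$-invariant.
\end{corollary}

\begin{proof}
The map $H/B\to a_{Nis}(\piA(H/B))$ is an epimorphism of sheaves
\cite[Corollary 2.3.22]{mv}. So for essentially smooth henselian local $R$, the
$H(R)$-equivariant map $H(R)\to\piA(H/B)(R)$ is onto. Thus $H/B$ is homogeneous
under $H$, and theorem \ref{main} applies.
\end{proof}

\begin{remark}
The argument of \cite{ch} works with kernels of maps of pointed sets. The one
above needs no base point of $\cY$, and some of the sets $P(R)$ may be empty:
the section $b_R$ takes the place of a base point. Of the pairing
$G\times P\to P$ we used only that, over henselian local rings, it is transitive
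and each element of $G$ acts injectively.
\end{remark}

\begin{remark}[Earlier proofs]
In \cite{ch}, proposition \ref{injective} is derived from the effacement theorem
of \cite{thk,mor} and the homotopy exact sequence of a pair. Du's recent account
\cite[Theorem 3.1 and Lemma 3.2]{du} follows the same route, and the two-part
outline is axiomatised in \cite[\S 3]{ekw}. Effacement requires Gabber's
presentation lemma, followed by an argument on the projective line. The
presentation lemma is proved by general position over infinite fields
\cite[Theorem 3.1.1]{thk}, and by a separate counting argument, modelled on
Poonen's Bertini theorem, over finite fields \cite{hk}. Steps 1--3 replace all
of this. Those results apply to Zariski local rings and so give more, but
theorem \ref{main} needs only henselian ones.

Nisnevich-local presentation lemmas are also known; see \cite[Lemma 4.16]{ba} and
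\cite[Corollary 2.2]{bk}. The argument of this kind closest to ours is the proof
of \cite[Lemma 4.1]{du}, on torsors over a perfect field, which also uses a
substitution by powers and the section $1$. It reduces to a rational point,
projects to a base of dimension $d-1$, makes the support finite by Zariski's main
theorem, and embeds it in an affine line by Nakayama's lemma. These steps do not
arise here. Since $t$ is an additional variable, the base is $R$ itself, the
residue field is irrelevant, and the support is cut out by a monic polynomial in
$R[t]$ from the start.
\end{remark}

\begin{remark}[Borrowed ideas]
Patching a generically trivial class onto an affine line is the method of
Colliot-Th\'el\`ene and Ojanguren \cite[Th\'eor\`eme 1.1]{cto}. The shape of our
homotopy appears in Panin's moving lemma \cite[Theorem 1.2]{pa}: it is a
distinguished square over the affine line on the local scheme itself, along a
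monic polynomial whose value at $1$ is a unit. Panin also avoids Gabber's lemma.
He treats semilocal rings, using elementary fibrations and nice triples. The
exponents in step 1 are those of Nagata's proof of Noether normalisation, and
moving by translation in affine space is familiar from Chow's moving lemma (see
\cite[Proposition 3.3.4]{le}). What this note adds is the observation that, over
a henselian ring, translating \'etale coordinates along Nagata's curve produces
such a square directly from Hensel's lemma, together with the unpointed use of
homogeneity in step 3.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ay} J. Ayoub. \emph{Counterexamples to F. Morel's conjecture on
$\pi_0^{\mathbb{A}^1}$}. C. R. Math. Acad. Sci. Paris 361 (2023), 1087--1090.

\bibitem{ba} T. Bachmann. \emph{Strongly $\mathbb{A}^1$-invariant sheaves (after
F. Morel)}. arXiv:2406.11526.

\bibitem{bk} T. Bouis, A. Kundu. \emph{Beilinson--Lichtenbaum phenomenon for
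motivic cohomology}. arXiv:2506.09910.

\bibitem{ch} U. Choudhury. \emph{On a conjecture of Morel}. arXiv:1209.0484
(2012).

\bibitem{ch2} U. Choudhury. \emph{Connectivity of motivic $H$-spaces}. Algebr.
Geom. Topol. 14 (2014), 37--55.

\bibitem{thk} J.-L. Colliot-Th\'el\`ene, R.T. Hoobler, B. Kahn. \emph{The
Bloch--Ogus--Gabber theorem}. Fields Inst. Commun. 16, Amer. Math. Soc. (1997),
31--94.

\bibitem{cto} J.-L. Colliot-Th\'el\`ene, M. Ojanguren. \emph{Espaces principaux
homog\`enes localement triviaux}. Publ. Math. IH\'ES 75 (1992), 97--122.

\bibitem{du} P. Du. \emph{The motivic Hurewicz map and mixed Milnor symbols}.
arXiv:2612.24342.

\bibitem{ekw} E. Elmanto, G. Kulkarni, M. Wendt. \emph{$\mathbb{A}^1$-connected
components of classifying spaces and purity for torsors}. arXiv:2104.06273.

\bibitem{ega} A. Grothendieck, J. Dieudonn\'e. \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4. Publ. Math. IH\'ES 28 (1966) and
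32 (1967).

\bibitem{hk} A. Hogadi, G. Kulkarni. \emph{Gabber's presentation lemma for finite
fields}. J. Reine Angew. Math. 759 (2020), 265--289.

\bibitem{le} M. Levine. \emph{Chow's moving lemma and the homotopy coniveau
tower}. arXiv:math/0510201.

\bibitem{mor} F. Morel. \emph{$\mathbb{A}^1$-algebraic topology over a field}.
Lecture Notes in Mathematics 2052, Springer (2012).

\bibitem{mv} F. Morel, V. Voevodsky. \emph{$\mathbb{A}^1$-homotopy theory of
schemes}. Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{pa} I. Panin. \emph{Nice triples and a moving lemma for motivic spaces}.
arXiv:1707.01755.

\bibitem{st} The Stacks Project Authors. \emph{The Stacks Project}.
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
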